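\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tMon}{\widetilde{\mathrm{Mon}}}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf A second moment proof of the deviation bound\\[1mm] for $\alpha$-dependent sequences}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
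We give a short, self-contained proof of the deviation bound and of the Rosenthal inequality of Dedecker and Merlev\`ede for functions of $\alpha$-dependent sequences. The proof computes the second moment of one sum, taken between two delayed stopping times, and iterates the result. It uses no blocks, no coupling and no martingale or moment inequality. The bound obtained is stronger than the original: it has two terms instead of four, and explicit constants. The known consequences for large deviations, H\"olderian tightness and intermittent maps follow in a few lines.
\end{abstract}

\section{Introduction}

Rio's Fuk--Nagaev inequality \cite[Theorem 6.2]{Ri} bounds the tail of the maximal partial sum of a strongly mixing sequence by two terms, one governed by the variance and the other by the mixing rate and the tail of the summands. Integrating it gives a Rosenthal inequality \cite[Theorem 6.3]{Ri}. The proof couples blocks of the sequence with independent blocks, as does its extension to $\tau$-dependent sequences \cite{DP}.

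This coupling is not available for the $\alpha$-dependent sequences of Dedecker, Gou\"ezel and Merlev\`ede \cite{DGM}, which include the Markov chains associated with intermittent maps. The coefficient used there compares the past with only two future variables at a time. Proposition 1.11 of \cite{DGM} replaces independent blocks by martingale differences, at the price of an extra factor, of order $x^2$ over the variance, in the second term. Dedecker and Merlev\`ede \cite{DM} then proved a four-term deviation bound without that factor, and deduced the full analogue of Rio's Rosenthal inequality. Their proof splits the sum into odd and even blocks, approximates these by martingale differences, and applies the Rosenthal-type inequality of Merlev\`ede and Peligrad \cite[Theorem 6]{MP}. The three resulting terms are then estimated separately, one of them through a further moment inequality \cite[Theorem 2.5]{Ri}. The same route is followed in \cite[Proposition 8.1]{DM2}. A Lindeberg argument is given in \cite{DMR}, but for bounded variables and coefficients involving four future variables. The bound of \cite{DM} is still the one applied in the recent work \cite{GS}, and we know of no simpler proof of it.

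In this paper we prove it by expanding a square. If the partial sums reach the level $\lambda+5y$, then, after first exceeding $\lambda$, they move by more than $5y$. We sum the truncated variables over the time interval of this move, \emph{shifted forward by $2q$ steps}, where $q$ is a suitable lag. The shift changes the sum very little. It also makes the presence of each term depend only on the distant past, so that the second moment can be bounded with two-point coefficients. This gives a linear recursion between the tails at $\lambda$ and at $\lambda+5y$ (Lemma \ref{cross}). Iterating $N$ times raises the variance term to the power $N$, while the errors due to dependence only add up. The outcome is Proposition \ref{main}, which implies the bound of \cite{DM} (Corollary \ref{cor}).

Several ingredients are classical. Iterating a level-crossing estimate is the method of Hoffmann-J{\o}rgensen \cite{HJ}, and starting and stopping a sum is the device behind the good-$\lambda$ inequalities of Burkholder and Gundy \cite{BG,Bu}. Inequalities of this type were obtained under uniform mixing by Peligrad \cite{Pe} and Nagaev \cite{Na}, and stopped sums of strongly mixing sequences are studied in \cite{Pe2}. The truncation and the choice of the lag are those of \cite{Ri,DGM,DM}. The estimates of Lemma \ref{cov} are standard (see \cite[Theorem 1.1]{Ri} and \cite{DGM}), and we reprove them. Our contribution is the delayed second moment computation, which makes the level-crossing method work when conditional expectations are controlled only in $\mathbb L^1$.

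Section \ref{S2} fixes the notation. Section \ref{S3} states the consequences of the deviation bound, and Section \ref{S4} specializes one of them to intermittent maps. The bound itself is stated and proved in Section \ref{S5}, which depends only on Section \ref{S2}. The statements of Section \ref{S3} are derived in Section \ref{S6}.

\section{Definitions and notations}\label{S2}

The symbol $\ll$ denotes an inequality up to a constant factor independent of $n$ and $x$. For an integrable random variable $U$ we put $U^{(0)}=U-\E U$.

\subsection{Stationary sequences and their coefficients}

We work in the setting of \cite{DGM,DM}. The map $T$ is an invertible, bi-measurable, measure-preserving transformation of $(\Omega,\mathcal A,\p)$, and $\F_k=T^{-k}(\F_0)$, $k\in\mathbb Z$, is a non-decreasing filtration. We write $\E_k=\E(\,\cdot\,|\F_k)$. Given a real $\F_0$-measurable variable $Y_0$ with law $P_{Y_0}$, set $Y_k=Y_0\circ T^k$.

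\begin{definition}
Put $\alpha_1(0)=\alpha_2(0)=1/2$ and, for $k\ge1$,
\begin{align*}
\alpha_1(k)&=\sup_{i\ge k}\ \sup_{s\in\mathbb R}\big\|\E_0\big(\I_{Y_i\le s}^{(0)}\big)\big\|_1,\\
\alpha_2(k)&=\alpha_1(k)\vee\sup_{i,j\ge k}\ \sup_{s,t\in\mathbb R}
\big\|\E_0\big(\I_{Y_i\le s}^{(0)}\I_{Y_j\le t}^{(0)}\big)-\E\big(\I_{Y_i\le s}^{(0)}\I_{Y_j\le t}^{(0)}\big)\big\|_1 .
\end{align*}
\end{definition}

These are the coefficients $\alpha_{1,\mathbf Y}$ and $\alpha_{2,\mathbf Y}$ of \cite{DM}. Each variable under $\E_0$ takes its values in an interval of length one, so both sequences are bounded by $1/2$ and non-increasing. For $i=1,2$ and $u\in[0,1]$, let
\[
\alpha_i^{-1}(u)=\min\{k\ge0:\alpha_i(k)\le u\}=\sum_{k\ge0}\I_{u<\alpha_i(k)} .
\]

\subsection{Quantile functions and the class of observables}

Let $H:\mathbb R^+\to[0,1]$ be non-increasing and right-continuous, with limit $0$ at infinity. Its quantile function $Q(u)=\inf\{t\ge0:H(t)\le u\}$ satisfies
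\begin{equation}\label{inv}
Q(u)>t\iff u<H(t).
\end{equation}
In particular, $Q:[0,1]\to[0,\infty]$ is non-increasing and right-continuous.

\begin{definition}
For a probability $\mu$ on $\mathbb R$, the class $\tMon(Q,\mu)$ consists of the functions $h$ that are monotonic on an open interval, vanish outside it, and satisfy $\mu(|h|>t)\le H(t)$ for all $t\ge0$. The class $\tF(Q,\mu)$ is the $\mathbb L^1(\mu)$-closure of the set of finite sums
\begin{equation}\label{comb}
g=\sum_\ell a_\ell f_\ell,\qquad f_\ell\in\tMon(Q,\mu),\qquad \sum_\ell|a_\ell|\le1 .
\end{equation}
\end{definition}

Throughout the paper, $Q$ is integrable, $f\in\tF(Q,P_{Y_0})$, and
\[
X_k=f(Y_k)-\E f(Y_k),\qquad S_n=\sum_{k=1}^nX_k,\qquad S_n^*=\max_{1\le k\le n}|S_k| .
\]

\section{Main results for $\alpha$-dependent sequences}\label{S3}

The three theorems below are the results of \cite[Section 3]{DM} that rest on the deviation bound. With the convention $0\cdot\infty=0$, set
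\[
R(u)=\alpha_2^{-1}(u)Q(u),\qquad G(t)=\int_0^1Q(u)\I_{R(u)>t}\,du .
\]

\subsection{Moment inequalities}

\begin{theorem}\label{ros}
Let $p\ge2$ and assume that $Q\in\mathbb L^p$. With a constant depending only on $p$,
\[
\|S_n^*\|_p^p\ll n^{p/2}\left(\int_0^1(\alpha_1^{-1}(u)\wedge n)Q^2(u)\,du\right)^{p/2}
+n\int_0^1(\alpha_2^{-1}(u)\wedge n)^{p-1}Q^p(u)\,du .
\]
\end{theorem}

\subsection{Large deviation inequalities}

\begin{theorem}\label{ld}
Let $p\ge2$.
\begin{enumerate}
\item Assume that $\sup_{t>0}t^{p-1}G(t)<\infty$. Let $a>0$ and $\kappa\in(0,1)$. For $x>0$,
\[
\p(S_n^*\ge nx)\ll\frac1{n^{p-1}x^p}+
\begin{cases}
n^{-a}x^{-2a}&\text{if }p>2,\\
n^{-a\kappa}x^{-a(1+\kappa)}&\text{if }p=2.
\end{cases}
\]
\item Assume that $\int_0^1R^{p-1}(u)Q(u)\,du<\infty$. Let $a>p-1$. For $x>0$,
\[
\sum_{n\ge1}n^{p-2}\,\p(S_n^*\ge nx)\ll x^{-2a}+x^{-p}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
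In \cite{DM} the exponent $a$ is restricted to $(p-1,p)$. Here it may be arbitrarily large.
\end{remark}

\subsection{H\"olderian invariance principles}

Let $W_n$ be the polygonal line with vertices $(k/n,S_k/\sqrt n)$, $0\le k\le n$, where $S_0=0$. Let $\mathcal H^0_\delta$ be the space of functions $h$ on $[0,1]$ such that $|h(t)-h(s)|=o(|t-s|^\delta)$ uniformly as $|t-s|\to0$, equipped with the $\delta$-H\"older norm.

\begin{theorem}\label{hol}
Let $p>2$ and $\delta=1/2-1/p$. If $t^{p-1}G(t)\to0$ as $t\to\infty$, then $(W_n)$ is tight in $\mathcal H^0_\delta$. Consequently, its convergence in distribution in $C([0,1])$ implies its convergence in distribution in $\mathcal H^0_\delta$.
\end{theorem}

\section{Application to intermittent maps}\label{S4}

Let $\theta$ be a generalized Pomeau--Manneville map of parameter $\gamma\in(0,1)$, in the sense of \cite[Definition 1.1]{DGM}. An example is the map equal to $z(1+2^\gamma z^\gamma)$ on $[0,1/2)$ and to $2z-1$ on $[1/2,1]$. Let $\nu$ be its absolutely continuous invariant probability. By \cite{DGM}, in particular Proposition 1.17 there, there is a stationary Markov chain $(Y_k)$ such that $(\theta,\dots,\theta^n)$ has under $\nu$ the law of $(Y_n,\dots,Y_1)$, and $\alpha_2(n)\ll n^{-(1-\gamma)/\gamma}$.

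Let $f\in\tF(Q,\nu)$ with $Q(u)=O(u^{-b})$ and $b\in[0,1)$, and put $p=1/(\gamma+b(1-\gamma))$. Since $b+\gamma/(1-\gamma)=(1-b)/(p-1)$, we have $R(u)=O(u^{-(1-b)/(p-1)})$, whence $G(t)=O(t^{1-p})$. Reversing time changes the maximal partial sum by a factor at most $2$. So, if $p>2$, Theorem \ref{ld} gives, for every $a>0$,
\[
\nu\left(\max_{1\le k\le n}\Big|\sum_{i=1}^k\big(f\circ\theta^i-\nu(f)\big)\Big|\ge nx\right)
\ll\frac1{n^ax^{2a}}+\frac1{n^{p-1}x^p}.
\]
This is the estimate of \cite[Section 4.3]{DM}, without the restriction $a<p$.

\section{A deviation inequality for the maximum of partial sums}\label{S5}

As in \cite{DM}, for $n\ge1$, $u\in[0,1]$ and $x>0$, let
\begin{gather*}
R_n(u)=(\alpha_2^{-1}(u)\wedge n)Q(u),\qquad L_n(x)=\inf\{u\in[0,1]:R_n(u)\le x\},\\
s_n^2(x)=n\int_{L_n(x)}^1(\alpha_1^{-1}(u)\wedge n)Q^2(u)\,du .
\end{gather*}
The function $R_n$ is non-increasing and right-continuous, and $R_n(1)=0$. Hence
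\begin{equation}\label{invR}
R_n(u)>x\iff u<L_n(x).
\end{equation}

\begin{proposition}\label{main}
For all positive integers $n$ and $N$ and all $x>0$,
\begin{equation}\label{eqmain}
\p(S_n^*\ge11Nx)\le\left(\frac{2s_n^2(x)}{x^2}\right)^N+92N\,\frac nx\int_0^{L_n(x)}Q(u)\,du .
\end{equation}
\end{proposition}

\begin{corollary}\label{cor}
Let $r>0$ and $c=1/(11\lceil r/2\rceil)$. With constants depending only on $r$,
\begin{align}
\p(S_n^*\ge x)&\ll\frac{s_n^r(x)}{x^r}+\frac nx\int_0^{L_n(cx)}Q(u)\,du\label{two}\\
&\ll\frac{s_n^r(x)}{x^r}+\frac nx\int_0^{L_n(x)}Q(u)\,du
+\frac n{x^{1+r/2}}\int_{L_n(x)}^1R_n^{r/2}(u)Q(u)\,du .\label{three}
\end{align}
\end{corollary}

\begin{remark}
The deviation bound of \cite[Proposition 5.1]{DM} is \eqref{three} for $r>2$, with the further non-negative term $nx^{-1-\beta/2}\int_0^{L_n(x)}R_n^{\beta/2}(u)Q(u)\,du$ on the right, where $\beta\in(r-2,r)$. It is therefore contained in Corollary \ref{cor}. Like the bound of \cite{DM}, ours does not give the sub-Gaussian first term of \cite[Proposition 1.11]{DGM}.
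\end{remark}

We need two lemmas. The first is the core of the argument; it holds for any filtration $(\F_k)_{k\in\mathbb Z}$ and does not use stationarity.

\begin{lemma}\label{cross}
Let $\xi_1,\dots,\xi_n$ be adapted real random variables with $|\xi_k|\le m$. Let the integer $q\ge1$ and the real $\varepsilon\ge0$ be such that, for $1\le j\le k\le n$,
\begin{equation}\label{hyp}
\|\E_{k-q}(\xi_k)\|_1\le m\varepsilon,\qquad
\|\E_{j-q}(\xi_j\xi_k)-\E(\xi_j\xi_k)\|_1\le m^2\varepsilon .
\end{equation}
Put $Z_k=\sum_{j=1}^k\xi_j$, $Z^*=\max_{1\le k\le n}|Z_k|$ and $V=\sum_{|j-k|<q}|\E(\xi_j\xi_k)|$. Then, for every $\lambda\ge0$ and every positive $y\ge qm$,
\[
\p(Z^*>\lambda+5y)\le\frac V{y^2}\,\p(Z^*>\lambda)+\frac{22\,nm\varepsilon}y .
\]
\end{lemma}

\begin{proof}
With $Z_0=0$ and $\min\emptyset=\infty$, define the stopping times
\[
\sigma=\min\{1\le k\le n:|Z_k|>\lambda\},\qquad
\tau=\min\{\sigma\le k\le n:|Z_k-Z_{\sigma-1}|>5y\}.
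\]
Then $\{\sigma\le n\}=\{Z^*>\lambda\}$. On this event $|Z_{\sigma-1}|\le\lambda$, so $\{Z^*>\lambda+5y\}\subset\{\tau\le n\}$. Consider the sum between $\sigma$ and $\tau$, and its delayed version:
\[
D_k=\sum_{j=1}^k\I_{\sigma\le j\le\tau}\,\xi_j,\qquad
U_k=\sum_{j=1}^kw_j\xi_j,\quad\text{where }w_j=\I_{\sigma\le j-2q\le\tau}.
\]
(We set $U_k=0$ for $k\le0$.) The weight $w_j$ is $\F_{j-2q}$-measurable, and $0\le w_j\le\I_{\sigma\le n}$.

By the definition of $\tau$, we have $|D_k|\le5y+m\le6y$ for all $k$, and $|D_n|>5y$ on $\{\tau\le n\}$. An interval of integers and its translate by $2q$ differ in at most $4q$ points, so $|U_k-D_k|\le4qm\le4y$. Therefore
\begin{equation}\label{path}
|U_k|\le10y\ \text{ for all }k,\qquad |U_n|>y\ \text{ on }\{Z^*>\lambda+5y\}.
\end{equation}

Now expand the square:
\[
U_n^2=\sum_{|j-k|<q}w_jw_k\,\xi_j\xi_k+2\sum_{k=1}^nU_{k-q}w_k\,\xi_k .
\]
If $j\le k<j+q$, then $w_jw_k$ is $\F_{j-q}$-measurable, because $k-2q<j-q$. By \eqref{hyp},
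\[
\E(w_jw_k\,\xi_j\xi_k)\le\p(\sigma\le n)\,|\E(\xi_j\xi_k)|+m^2\varepsilon .
\]
The first sum has at most $2nq$ terms. In the second, $U_{k-q}w_k$ is $\F_{k-q}$-measurable and bounded by $10y$, so \eqref{hyp} gives $\E(U_{k-q}w_k\,\xi_k)\le10ym\varepsilon$. Using \eqref{path} and $qm\le y$, we conclude that
\[
y^2\,\p(Z^*>\lambda+5y)\le\E(U_n^2)\le V\,\p(Z^*>\lambda)+2nym\varepsilon+20nym\varepsilon .\qedhere
\]
\end{proof}

The second lemma checks the assumptions of the first for truncated observables.

\begin{lemma}\label{cov}
Let $g$ be as in \eqref{comb} with $\mu=P_{Y_0}$, and let $0\le M<\infty$. Put
\[
g_M=\sum_\ell a_\ell\big((f_\ell\wedge M)\vee(-M)\big),\qquad \xi_k=g_M(Y_k)-\E g_M(Y_k).
\]
Then $|\xi_k|\le2M$, and:
\begin{enumerate}
\item[\rm(a)] $\|g(Y_0)-g_M(Y_0)\|_1\le\int_0^1(Q(u)-M)_+\,du$;
\item[\rm(b)] for $j,k\ge q\ge1$, $\ \|\E_0(\xi_k)\|_1\le4M\alpha_2(q)$ and $\|\E_0(\xi_j\xi_k)-\E(\xi_j\xi_k)\|_1\le16M^2\alpha_2(q)$;
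\item[\rm(c)] for $k\ge0$, $\ |\E(\xi_0\xi_k)|\le4\int_0^{\alpha_1(k)}(Q(u)\wedge M)^2\,du$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $|g_M|\le M$. Item (a) holds because, by \eqref{inv},
\[
\E(|f_\ell(Y_0)|-M)_+\le\int_M^\infty H(t)\,dt=\int_0^1(Q(u)-M)_+\,du .
\]
For $t>0$, the sets $I_\ell^\pm(t)=\{\pm f_\ell>t\}$ are intervals of $P_{Y_0}$-measure at most $H(t)$, and
\begin{equation}\label{layer}
\xi_k=\sum_\ell a_\ell\int_0^M\Big(\I^{(0)}_{Y_k\in I_\ell^+(t)}-\I^{(0)}_{Y_k\in I_\ell^-(t)}\Big)\,dt .
\end{equation}
The indicator of any interval is a pointwise limit of indicators of intervals $(s,t]$, each of which is the difference of the indicators of two half-lines. Hence, for any intervals $I,J$ and $j,k\ge q\ge1$,
\begin{equation}\label{int}
\big\|\E_0\big(\I^{(0)}_{Y_k\in J}\big)\big\|_1\le2\alpha_1(q),\qquad
\big\|\E_0\big(\I^{(0)}_{Y_j\in I}\I^{(0)}_{Y_k\in J}\big)-\E\big(\I^{(0)}_{Y_j\in I}\I^{(0)}_{Y_k\in J}\big)\big\|_1\le4\alpha_2(q).
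\end{equation}
The mixture \eqref{layer} has total weight at most $2M$, and (b) follows. Next,
\[
|\Cov(\I_{Y_0\in I},\I_{Y_k\in J})|\le\alpha_1(k)\wedge P_{Y_0}(I)\wedge P_{Y_0}(J).
\]
Indeed, the last two bounds, and the first one for $k=0$, hold for any two events. For $k\ge1$, write the covariance as $\E\big[(\I_{Y_0\in I}-\frac12)\,\E_0(\I^{(0)}_{Y_k\in J})\big]$ and use \eqref{int}. From \eqref{layer} and \eqref{inv} we now get
\[
|\E(\xi_0\xi_k)|\le4\int_0^M\!\!\int_0^M\big(\alpha_1(k)\wedge H(s)\wedge H(t)\big)\,ds\,dt
=4\int_0^{\alpha_1(k)}(Q(u)\wedge M)^2\,du .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Set
\[
v=L_n(x),\quad M=Q(v),\quad q=\alpha_2^{-1}(v)\wedge n,\quad
\rho=\frac{2s_n^2(x)}{x^2},\quad\Delta=\frac nx\int_0^vQ(u)\,du .
\]
By \eqref{invR} and the monotonicity of $Q$,
\begin{equation}\label{par}
qM=R_n(v)\le x,\qquad nMv\le x\Delta .
\end{equation}
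We may assume that $\rho\le1$. We may also assume that $q\ge1$, so that $M<\infty$. Indeed, Lemma \ref{cov}(a) at truncation level $0$ shows that $\|f(Y_0)\|_1\le\int_0^1Q(u)\,du$. If $q=0$, then $v\ge1/2$, and Markov's inequality gives $\p(S_n^*\ge x)\le(2n/x)\int_0^1Q(u)\,du\le4\Delta$.

Fix $\zeta>0$ and choose $g$ as in \eqref{comb} with $\|f(Y_0)-g(Y_0)\|_1\le\zeta$. Define $\xi_k$ as in Lemma \ref{cov}, and $Z^*$ and $V$ as in Lemma \ref{cross}. Since $Q\le M$ on $[v,1]$, Lemma \ref{cov}(a) gives $n\|X_k-\xi_k\|_1\le2x\Delta+2n\zeta$. As $S_n^*\le Z^*+\sum_{k=1}^n|X_k-\xi_k|$, Markov's inequality yields
\[
\p(S_n^*\ge11Nx)\le\p(Z^*>10Nx)+2\Delta+2n\zeta/x .
\]
Since $\zeta$ is arbitrary, it is enough to show that
\begin{equation}\label{goal}
\p(Z^*>10Nx)\le\rho^N+90N\Delta .
\end{equation}

If $q=n$, then $Z^*\le2qM\le2x$ and \eqref{goal} is trivial. Otherwise $\alpha_2(q)\le v$. By Lemma \ref{cov}(b) and stationarity, \eqref{hyp} then holds with $m=2M$ and $\varepsilon=4v$. By Lemma \ref{cov}(c), splitting the integral at $v$ and using \eqref{par},
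\[
V\le2n\sum_{k=0}^{q-1}|\E(\xi_0\xi_k)|
\le8n\int_0^1(\alpha_1^{-1}(u)\wedge q)(Q(u)\wedge M)^2\,du
\le8nqM^2v+8s_n^2(x)\le4x^2(2\Delta+\rho).
\]
Apply Lemma \ref{cross} with $y=2x\ge qm$. For every $\lambda\ge0$,
\[
\p(Z^*>\lambda+10x)\le(\rho+2\Delta)\,\p(Z^*>\lambda)+\frac{88\,nMv}x
\le\rho\,\p(Z^*>\lambda)+90\Delta .
\]
Taking successively $\lambda=0,10x,\dots,10(N-1)x$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply \eqref{eqmain} with $N=\lceil r/2\rceil$ and with $cx$ in place of $x$. Since $s_n(cx)\le s_n(x)$ and $\min(1,t^N)\le t^{r/2}$ for $t\ge0$, we obtain \eqref{two}. By \eqref{invR}, $1\le(R_n(u)/(cx))^{r/2}$ for $L_n(x)\le u<L_n(cx)$, and \eqref{three} follows.
\end{proof}

\section{Proofs of the results of Section \ref{S3}}\label{S6}

\subsection{Proof of Theorem \ref{ros}}

Let $s_n^2=n\int_0^1(\alpha_1^{-1}(u)\wedge n)Q^2(u)\,du$, so that $s_n(x)\le s_n$. By \eqref{two} with $r=2p$, \eqref{invR} and Fubini's theorem,
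\begin{align*}
\|S_n^*\|_p^p&\le s_n^p+p\int_{s_n}^\infty x^{p-1}\p(S_n^*\ge x)\,dx\\
&\ll s_n^p+\int_{s_n}^\infty\frac{s_n^{2p}}{x^{p+1}}\,dx+n\int_0^1Q(u)\int_0^{R_n(u)/c}x^{p-2}\,dx\,du
\ll s_n^p+n\int_0^1R_n^{p-1}(u)Q(u)\,du .
\end{align*}
This is the stated inequality. \qed

\subsection{Proof of Theorem \ref{ld}}

On $[L_n(x),1]$ we have $(\alpha_1^{-1}\wedge n)Q\le R_n\le R\wedge x$, so that
\[
s_n^2(x)\le n\int_0^1(R(u)\wedge x)Q(u)\,du=n\int_0^xG(t)\,dt .
\]
Thus \eqref{two} with $r=2a$ gives, for every $a>0$,
\begin{equation}\label{G}
\p(S_n^*\ge x)\ll\left(\frac n{x^2}\int_0^xG(t)\,dt\right)^a+\frac nx\,G(cx).
\end{equation}

In Item 1, $G(t)=O(1\wedge t^{1-p})$. Hence $G$ is integrable if $p>2$, while $\int_0^xG(t)\,dt\ll x^{1-\kappa}$ if $p=2$. It remains to replace $x$ by $nx$ in \eqref{G}.

In Item 2, $G$ is integrable because $\int_0^\infty G(t)\,dt=\int_0^1R(u)Q(u)\,du$ and $R\le1+R^{p-1}$. Since $a>p-1$, \eqref{G} bounds the series by a constant times
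\[
x^{-2a}+\frac1x\int_0^1Q(u)\sum_{1\le n<R(u)/(cx)}n^{p-2}\,du
\le x^{-2a}+\frac{c^{1-p}}{x^p}\int_0^1R^{p-1}(u)Q(u)\,du .
\]
This proves Item 2. \qed

\subsection{Proof of Theorem \ref{hol}}

As in \cite{DM}, we use Giraudo's criterion \cite{Gi}: for a strictly stationary sequence, $(W_n)$ is tight in $\mathcal H^0_\delta$ provided that, for every $\varepsilon>0$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\sum_{k\ge1,\ 2^k\le n\eta}\frac n{2^k}\,\p(S^*_{2^k}>x_k)=0,
\qquad\text{where }x_k=\varepsilon2^{k\delta}n^{1/p}.
\]
The function $G$ is integrable since $p>2$. By \eqref{G} with $a=p$, the $k$-th term is at most a constant, independent of $k$, $n$ and $\eta$, times
\[
\frac{2^k}n+2^{-kp\delta}\sup_{t\ge\varepsilon n^{1/p}}t^{p-1}G(ct).
\]
The first terms add up to at most $2\eta$, and the sum of the second terms tends to $0$ as $n\to\infty$. \qed

\end{document}
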